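\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Global Stability of the Burdett--Mortensen Job Ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Does a labor market with wage posting and on-the-job search eventually rank its employers by productivity? Existing results for the dynamic Burdett--Mortensen model with commitment assume that more productive firms start out larger. We drop this assumption and allow aggregate shocks. An equilibrium exists however size and productivity are initially related. If the discount factor $\beta$ is close enough to one, firms' ranks converge almost surely in every equilibrium, and long-run productivity is misordered by at most $O((1-\beta)^2)$. If, in addition, the productivity density lies below a threshold of order $(1-\beta)^{-2}$, every equilibrium converges to the rank-preserving one. This order is sharp: a larger density supports steady states in which less productive firms are larger and pay more.
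\end{abstract}
\maketitle

\section{Introduction}

In the model of \citet{BM}, more productive firms pay more, employ more workers, and poach from less productive firms. \citet{MPV13} extend this job ladder to an economy with aggregate shocks. They show that equilibrium is \emph{rank-preserving}: firms keep their places on the ladder in every state. Their theorem requires that more productive firms be weakly larger at the initial date. It shows that a sorted market stays sorted, and leaves open whether an unsorted market becomes sorted.

The difficulty is that size is itself a reason to pay more, since a larger firm has more workers to retain. A large, unproductive firm may therefore outbid a small, productive one and so remain large. Once size and productivity disagree, firms have two-dimensional types, their ranks can cross, and worker flows can no longer be computed before wages. Even the existence of equilibrium is in question.

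We establish three results, under an assumption that keeps every job viable. First, an equilibrium exists from every initial condition and at every discount factor (Theorem~\ref{thm:exist}). Second, when agents are patient, the market sorts itself. In every equilibrium, each firm's rank converges almost surely, and its productivity is within $O((1-\beta)^2)$ of the level that belongs at its limiting rank (Theorem~\ref{thm:sort}). If the productivity density is below a threshold of order $(1-\beta)^{-2}$, sorting is exact, and \textbf{sizes and offers converge to the rank-preserving path from every initial condition} (Theorem~\ref{thm:stable}). Without shocks, the limit is the Burdett--Mortensen steady state. Third, the order of the threshold cannot be improved. If the density exceeds another multiple of $(1-\beta)^{-2}$ on any interval, the economy without shocks has a continuum of misordered steady states (Corollary~\ref{cor:fail}).

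Thus, for any bounded density or any finite set of productivity types, enough patience makes the job ladder globally stable. For a density that diverges at a point, no amount of patience does.

\subsection{Road map}
\S\ref{sec:model} describes the economy and \S\ref{sec:exist} proves existence. \S\ref{sec:sort} studies the long-run ranking of firms, \S\ref{sec:stable} deduces global stability, and \S\ref{sec:mis} constructs the misordered steady states. The longer proofs are in the appendices.

\subsection{Related Literature}

\citet{BM} and \citet{BRV} characterize the steady state with heterogeneous firms. The closest work to ours is \citet{MPV08,MPV13}, whose contract-posting model, with exogenous contact rates, we adopt. They obtain rank preservation, uniqueness, and sufficient conditions for existence when firms are equally productive or initial size is increasing in productivity. The formulation in terms of joint surplus is theirs, as is the monotonicity property in Lemma~\ref{lem:mono}, which we reprove in the form that we need. We know of no earlier existence or convergence theorem for this model from general initial conditions.

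Other papers study different environments. \citet{CM} and \citet{Audoly} specify recruiting costs under which firms' policies do not depend on size, and \citet{MS} use directed search. \citet{Manning} shows that a rank-preserving equilibrium can fail to exist, and a rank-inverting one can arise, when wages are committed for only one period. Our misordered steady states arise under full commitment. \citet{SB} prove existence of non-stationary equilibrium in search-and-matching models, where there is no wage posting.

Our existence proof combines the distributional approach of \citet{MC} with the finite-grid approximation used for auctions by \citet{Athey}. The stability results are turnpike theorems in the spirit of \citet{Scheinkman} and \citet{McKenzie}. The verification in \S\ref{sec:mis} is a value-loss argument from that tradition, in which the squared discount rate is also familiar \citep{Rockafellar}. Those results concern a single concave program. Here a continuum of firms interact, and each firm's value is convex in its size. We obtain convergence from the fact that no firm gains by imitating other firms.

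\section{Model}\label{sec:model}

Time is discrete. There are unit masses of workers and firms, all risk neutral, with discount factor $\beta\in(0,1)$. Aggregate uncertainty is an event tree with one initial node. Each node has finitely many successors, all of positive probability. Variables dated $t$ are functions of the date-$t$ node, $\E_t$ conditions on that node, and a \emph{history} is an infinite path through the tree.

Each firm has a permanent productivity $p\in[\ul p,\bar p]\subset(0,\infty)$, with distribution $\Gamma$ and quantile function $\Gamma^{-1}$. With $L_t$ workers it produces $\omega_tpL_t$. An unemployed worker receives $b_t$. At each date $t\ge1$, before production, an employed worker loses her job with probability $\delta_t$, receives an outside offer with probability $\kappa_t$, and otherwise experiences neither event. A worker who was unemployed at $t-1$ receives an offer with probability $\lambda_t$. Offers come from uniformly drawn firms.

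\begin{assumption}\label{ass:bounds}
For some $\eta>0$, at every node, $\delta_t$, $\kappa_t$, $\lambda_t$, and $\delta_t+\kappa_t$ lie in $[\eta,1-\eta]$, $\omega_t\in[\eta,1/\eta]$, and $|b_t|\le1/\eta$.
\end{assumption}

A firm commits to a contingent wage, which it pays to all its employees. We describe the contract by its \emph{plan} $\sigma=(v_t)_{t\ge1}$, a bounded nonnegative process. The \emph{offer} $v_t$ is the value of the job in excess of the value $U_t$ of unemployment. Unemployed workers accept all offers, and employed workers move only for strictly better ones.

Let $F_t$ be the distribution of offers, written both as a CDF and as a measure, and let $u_t=1-\int L^j_t\,dj$ be unemployment. A firm that offers $v$ has retention rate and hires
\[
\theta_t(v)=1-\delta_t-\kappa_t(1-F_t(v)),\qquad
h_t(v)=\lambda_tu_{t-1}+\kappa_t\int L^j_{t-1}\one\{v^j_t<v\}\,dj,
\]
so its size follows $L_t=\theta_t(v_t)L_{t-1}+h_t(v_t)$. Define
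\[
R_t(v)=\kappa_t\int_{(v,\infty)}x\,dF_t(x),\qquad
a_t=b_t+\beta\E_t\Big[\lambda_{t+1}\int x\,dF_{t+1}(x)\Big].
\]
Then $U_t=a_t+\beta\E_tU_{t+1}$, and the wage that delivers the plan is
\[
w_t=v_t+a_t-\beta\E_t[\theta_{t+1}(v_{t+1})v_{t+1}+R_{t+1}(v_{t+1})].
\]
Substituting this wage shows that expected discounted profit is $J_0(p,L_0,\sigma)-v_0L_0$. Here $v_0$ is a predetermined promise to the initial employees and, for $L_t=L$,
\begin{equation}\label{eq:J}
J_t(p,L,\sigma)=\E_t\sum_{s\ge t}\beta^{s-t}(\omega_sp-a_s)L_s
+\E_t\sum_{s>t}\beta^{s-t}\big[R_s(v_s)L_{s-1}-h_s(v_s)v_s\big].
\end{equation}

\begin{definition}
An \emph{initial condition} is a distribution of $(p,L_0)$ with compact support in $[\ul p,\bar p]\times(0,\infty)$, marginal $\Gamma$, and mean size below one. An \emph{equilibrium} is a joint distribution of $(p,L_0,\sigma)$ that extends the initial condition, has uniformly bounded plans, and under which almost every plan maximizes $J_0(p,L_0,\cdot)$.
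\end{definition}

We index firms by $i$ and $j$, and discard null sets of firms without comment. Identical firms may choose different plans, and plans may depend on the whole aggregate past. Because every node has positive probability, an equilibrium plan remains optimal at every node.

Our second assumption makes every job viable. Let $\ul y=\inf(\omega_t\ul p-b_t)$, $\bar y=\sup(\omega_t\bar p-b_t)$, and $M=\bar y/\inf\delta_t$, where the extrema run over all nodes.

\begin{assumption}\label{ass:viable}
$\ul y>0$ and $\ul m\coloneqq\ul y-M\sup(\lambda_t-\kappa_t)^+>0$.
\end{assumption}

The second inequality follows from the first if taking a job does not reduce the chance of receiving an offer. We maintain both assumptions throughout.

The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $(\eta,\ul p,\bar p,\ul m,M)$, and we call such constants \emph{universal}. In particular, they do not depend on $\beta$, $\Gamma$, the initial condition, or the equilibrium.

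Summing sizes over firms gives $u_t=\delta_t(1-u_{t-1})+(1-\lambda_t)u_{t-1}\ge\eta$. Also, $\lambda_tu_{t-1}\le h_t\le1$ and $L_t\le(1-\eta)L_{t-1}+1$. Hence sizes and hires are bounded and bounded away from zero. Moreover, there is a date $T$, depending on the initial condition, such that
\begin{equation}\label{eq:size}
\eta^2\le h_t\le1\quad\text{and}\quad\eta^2\le L^i_t\le2/\eta\qquad\text{for }t\ge T.
\end{equation}
These bounds continue to hold for a firm that deviates.

\section{Equilibrium Existence}\label{sec:exist}

\subsection{Match Surplus}

For a fixed plan, $J_t$ is affine in $p$ and affine in $L$. Its slope in $p$ is $X_t(L,\sigma)=\E_t\sum_{s\ge t}\beta^{s-t}\omega_sL_s$. Its slope in $L$ is the \emph{match surplus} $m_t(p,\sigma)$, the bounded solution of
\begin{equation}\label{eq:m}
m_t=\omega_tp-a_t+\beta\E_t[\theta_{t+1}(v_{t+1})m_{t+1}+R_{t+1}(v_{t+1})].
\end{equation}
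We write $m^i_t=m_t(p^i,\sigma^i)$ and call $m^i_t-v^i_t$ the firm's \emph{margin}. Note that
\begin{equation}\label{eq:id}
\theta_t(v)m+R_t(v)=(1-\delta_t-\kappa_t)m+\kappa_t\int x\,dF_t+\kappa_t\int_{[0,v]}(m-x)\,dF_t .
\end{equation}
Since $m_t$ depends only on offers after $t$, and no firm gains by changing its offer at a single node, $v^i_t$ maximizes $\Phi_t(L^i_{t-1},m^i_t;\cdot)$, where
\begin{equation}\label{eq:Phi}
\Phi_t(L,m;v)=\kappa_tL\int_{[0,v]}(m-x)\,dF_t(x)+h_t(v)(m-v).
\end{equation}
The first term is the gain from retention and the second is the gain from recruitment.

The next two lemmas also apply to the \emph{grid game}, in which offers must lie in $\{0,e,2e,\dots,M\}$ with mesh $e=M/n$. We set $e=0$ for the original game.

\begin{lemma}\label{lem:surplus}
In any equilibrium, $v^i_t\le m^i_t$ and $\ul m\le m^i_t\le M$ for all $t\ge1$.
\end{lemma}

\begin{lemma}\label{lem:margin}
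There are $g,C_0>0$, depending only on the universal parameters and the initial condition, such that in any equilibrium with $e\le g$, for all $t\ge1$ and $x\le x'$,
\[
m^i_t-v^i_t\ge g\qquad\text{and}\qquad F_t([x,x'])\le C_0(x'-x+e).
\]
If $e=0$, the quantile function $V_t$ of $F_t$ is strictly increasing and $C_0$-Lipschitz, with $V_t(0)=0$. For $t>T$, the constants can be taken to be universal.
\end{lemma}

\subsection{The Existence Result}

Payoffs jump at atoms of the offer distribution. Lemma~\ref{lem:margin} prevents atoms from forming as the grid is refined, so limits of grid equilibria are equilibria.

\begin{theorem}\label{thm:exist}
For every $\beta\in(0,1)$ and every initial condition, an equilibrium exists.
\end{theorem}

\subsection{From Offers to Ranks}

Fix an equilibrium. Firm $i$'s \emph{rank} is $q^i_t=F_t(v^i_t)$. Ranks are uniformly distributed at each node, and $v^i_t=V_t(q^i_t)$. Offers above $V_t(1)$ are dominated by $V_t(1)$, so from now on we regard a plan as a process of ranks. We write $\theta_t(q)$, $h_t(q)$, $R_t(q)$, and $\Phi_t(L,m;q)$ for the values at $v=V_t(q)$. Thus
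\[
\theta_t(q)=1-\delta_t-\kappa_t(1-q)\qquad\text{and}\qquad R_t(q)=\kappa_t\int_q^1V_t.
\]
In these coordinates, worker flows do not involve the level of offers.

Two estimates will be used repeatedly. The difference quotients of $h_t$ are $\kappa_t$ times averages of firm sizes. So any two size paths, with ranks $q$ and $q'$, satisfy
\begin{equation}\label{eq:gap}
L'_t-L_t=\theta_t(q_t)(L'_{t-1}-L_{t-1})+\xi_t(q'_t-q_t),
\end{equation}
where $\xi_t>0$, and $c\le\xi_t\le C$ for $t>T$ by \eqref{eq:size}. Next, since $\theta_t\le1-\eta$ and $V_t\le M$, iterating \eqref{eq:m} gives $|m_t(p,\sigma)|\le C$ for every plan, and then
\begin{equation}\label{eq:mlip}
0\le\frac{\partial m_t}{\partial p}\le C,\qquad
|m_t(p,\sigma')-m_t(p,\sigma)|\le C\,\E_t\sum_{k\ge1}\beta^k(1-\eta)^{k}|q'_{t+k}-q_{t+k}|.
\end{equation}

\section{Long-Run Sorting}\label{sec:sort}

\subsection{Pairs of Firms}

Once a more productive firm has caught up in size, it never falls behind. This is the monotonicity property of \citet{MPV13}.

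\begin{lemma}\label{lem:mono}
Suppose that $p^i\ge p^j$ and $L^i_t\ge L^j_t$ at some node, with at least one inequality strict. Then $q^i_s\ge q^j_s$ at all later nodes.
\end{lemma}

The lemma says nothing about a productive firm that never catches up. Such a firm might outbid its larger rival in some states and not in others, forever. Patience rules this out.

\begin{lemma}\label{lem:pair}
There is a universal $\bar\beta\in[1/2,1)$ with the following property. If $\beta\ge\bar\beta$, then for any two firms, almost surely, $q^j_t-q^i_t$ is eventually nonnegative, is eventually nonpositive, or tends to zero.
\end{lemma}

\subsection{The Main Sorting Result}

\begin{theorem}\label{thm:sort}
There is a universal $K$ such that, if $\beta\ge\bar\beta$, the following hold almost surely in every equilibrium from every initial condition.
\begin{enumerate}[label=(\alph*),nosep]
\item For almost every firm, $q^i_t$ converges to a limit $z^i$. The limits are uniformly distributed on $[0,1]$.
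\item There is a function $P$, which may depend on the history, such that $p^i=P(z^i)$ for almost every firm and $P(z)+K(1-\beta)^2z$ is nondecreasing on $(0,1)$.
\item For almost every firm, $|p^i-\Gamma^{-1}(z^i)|\le K(1-\beta)^2$.
\end{enumerate}
\end{theorem}

\subsection{Economic Intuition}

Suppose that productivity falls with rank at rate $S$ along some stretch of the ladder. A firm at the bottom of the stretch can climb by imitating, each period, a firm that is $\varepsilon$ ranks higher than the last. Because the imitated firm is optimizing at nearly the same size, each step costs only $O(\varepsilon^2)$. On the $k$th step, the climber is more productive than the firm it imitates by about $Sk\varepsilon$. It applies this advantage to about $\varepsilon$ additional workers in every future period, for a gain of order $Sk\varepsilon^2/(1-\beta)$. The relevant number of steps is $k\approx1/(1-\beta)$. Climbing therefore pays unless $S=O((1-\beta)^2)$.

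\section{Global Stability}\label{sec:stable}

\subsection{The Rank-Preserving Path}

Fix any strictly increasing Lipschitz function $\ell_0\colon[0,1]\to(0,\infty)$ with integral below one.

\begin{definition}
The \emph{rank-preserving path} has hires and sizes
\[
H_t(q)=\lambda_t\Big(1-\int_0^1\ell_{t-1}\Big)+\kappa_t\int_0^q\ell_{t-1},\qquad
\ell_t(q)=\theta_t(q)\ell_{t-1}(q)+H_t(q).
\]
Its offers and surpluses are the bounded solution of
\begin{equation}\label{eq:star}
\begin{aligned}
H_t(q)^2V^*_t(q)&=\int_0^qm^*_t\,d(H_t^2),\\
m^*_t(q)&=\omega_t\Gamma^{-1}(q)-b_t\\
&\quad+\beta\E_t\Big[\theta_{t+1}(q)m^*_{t+1}(q)+\kappa_{t+1}\int_q^1V^*_{t+1}-\lambda_{t+1}\int_0^1V^*_{t+1}\Big].
\end{aligned}
\end{equation}
\end{definition}

Appendix~\ref{app:stable} shows that this solution exists and is unique. It is the equilibrium of \citet{MPV13} in which firm $q$ starts at $(\Gamma^{-1}(q),\ell_0(q))$. Indeed, Lemma~\ref{lem:mono} then fixes all ranks, and the first line of \eqref{eq:star} integrates the first-order condition for \eqref{eq:Phi}. With constant parameters, we may take $\ell_0$ to be the stationary size function of \S\ref{sec:mis}. The path is then the Burdett--Mortensen steady state.

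\begin{lemma}\label{lem:merge}
Suppose that in some equilibrium, almost surely, $q^i_t\to z^i$ and $p^i=\Gamma^{-1}(z^i)$ for almost every firm. Then, almost surely, $L^i_t-\ell_t(z^i)\to0$ and $v^i_t-V^*_t(z^i)\to0$ for almost every firm.
\end{lemma}

\subsection{The Stability Result}

Let $\gamma$ be the density of the absolutely continuous part of $\Gamma$. We place no restriction on the atoms or the rest of the singular part.

\begin{theorem}\label{thm:stable}
Suppose that $\beta\ge\bar\beta$ and
\[
\gamma(p)<\frac1{K(1-\beta)^2}\qquad\text{for Lebesgue-almost every }p.
\]
Then in every equilibrium from every initial condition, almost surely and for almost every firm,
\[
q^i_t\to z^i,\qquad p^i=\Gamma^{-1}(z^i),\qquad L^i_t-\ell_t(z^i)\to0,\qquad v^i_t-V^*_t(z^i)\to0.
\]
\end{theorem}

\begin{proof}
Fix a history on which Theorem~\ref{thm:sort} holds, and let $\zeta=K(1-\beta)^2$. Since $P(z)+\zeta z$ is nondecreasing, $P$ is differentiable almost everywhere, with $P'\ge-\zeta$ and $P(z')-P(z)\ge\int_z^{z'}P'$ for $z<z'$. Let $E$ be the set where $P'<0$. The map $P$ carries Lebesgue measure to $\Gamma$, so for $z\in E$,
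\[
\liminf_{s\downarrow0}\frac{\Gamma([P(z)-s,P(z)+s])}{2s}\ge\frac1{|P'(z)|}\ge\frac1\zeta.
\]
By Lebesgue's differentiation theorem, the same ratio centered at $p$ tends to $\gamma(p)<1/\zeta$ for Lebesgue-almost every $p$. Hence $P(E)$ is Lebesgue-null. A function that is differentiable on a set and maps it to a null set has zero derivative almost everywhere on that set \citep{SV}. So $E$ is null and $P$ is nondecreasing. Thus $P=\Gamma^{-1}$ almost everywhere, and Lemma~\ref{lem:merge} applies.
\end{proof}

\begin{remark}
Theorems~\ref{thm:sort} and~\ref{thm:stable} use Assumption~\ref{ass:viable} only through the bound $m^i_t\ge\ul m$. They therefore hold, without that assumption, for any equilibrium in which match surpluses are bounded below by a positive number. The constants $\bar\beta$ and $K$ then depend on that number.
\end{remark}

\section{Misordered Steady States}\label{sec:mis}

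We now hold $(\omega,b,\delta,\kappa,\lambda)$ constant. If every firm keeps its rank, stationary unemployment is $u=\delta/(\delta+\lambda)$, and stationary hires and sizes are
\begin{equation}\label{eq:ss}
H(q)=\frac{\lambda u(\delta+\kappa)}{\delta+\kappa(1-q)},\qquad
\ell(q)=\frac{H(q)}{\delta+\kappa(1-q)}.
\end{equation}
Up to the value of the constant, every ladder that Theorem~\ref{thm:sort}(b) permits does occur.

\begin{theorem}\label{thm:mis}
There is a universal $k_0>0$ with the following property. Let $\beta\in(0,1)$ and $\zeta=k_0\beta(1-\beta)^2$. If $P\colon[0,1]\to[\ul p,\bar p]$ and $P(q)+\zeta q$ is nondecreasing, then there is a stationary equilibrium in which firm $q$ has productivity $P(q)$, size $\ell(q)$, and rank $q$ forever. Wages are strictly increasing in $q$.
\end{theorem}

\begin{corollary}\label{cor:fail}
Suppose that $\gamma\ge1/[k_0\beta(1-\beta)^2]$ almost everywhere on some nondegenerate interval. Then there is a continuum of stationary equilibria in which, for a positive mass of pairs of firms, the less productive firm is larger and pays more. In particular, the Burdett--Mortensen steady state is not globally stable.
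\end{corollary}

\begin{proof}
On the corresponding open interval of ranks, $\Gamma^{-1}$ is nonconstant and $\zeta$-Lipschitz. Take any subinterval $(q_1,q_2)$ on which it is nonconstant. Set $P(q)=\Gamma^{-1}(q_1+q_2-q)$ there and $P=\Gamma^{-1}$ elsewhere. Then $P$ has distribution $\Gamma$ and satisfies the hypothesis of Theorem~\ref{thm:mis}.
\end{proof}

\begin{example}[An Inverted Ladder]
If $\Gamma$ is uniform on $[\bar p-\zeta,\bar p]$, then $P(q)=\bar p-\zeta q$ is a steady state in which every job-to-job move lowers output. Hence the rate in Theorem~\ref{thm:sort}(c) is sharp.
\end{example}

\begin{example}[An Unbounded Density]
If $\Gamma(p)=\sqrt{p-1}$ on $[1,2]$, then Corollary~\ref{cor:fail} applies at every $\beta\in(0,1)$.
\end{example}

The thresholds in Theorem~\ref{thm:stable} and Corollary~\ref{cor:fail} agree in order as $\beta\to1$, but their constants differ, and we have not optimized them or $\bar\beta$. We do not claim that the transition path is unique or Markov, or that ranks converge when $\beta<\bar\beta$.

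\appendix

\section{\S\ref{sec:exist} Proofs}

\subsection{Proof of Lemma~\ref{lem:surplus}}

\begin{proof}
Fix a node and a firm, and drop the indices. Suppose that $v>m^+$, and let $v'$ be the largest feasible offer not exceeding $m^+$. All feasible offers in $(v',v]$ exceed $m$, so the integral in \eqref{eq:Phi} is no larger at $v$ than at $v'$. Also $h(v)(m-v)<h(v')(m-v')$. For $m\ge0$ this follows by comparing signs, and for $m<0$ it follows from $v'=0$ and $h(v)\ge h(0)>0$. This contradicts optimality, so $v\le m^+$.

Let $m_{\sup}$ be the supremum of $m^+$ over firms and nodes. It is finite because plans are uniformly bounded. Offers are at most $m_{\sup}$ and $a_t\ge b_t$, so \eqref{eq:m} gives $m_{\sup}\le\bar y+(1-\inf\delta_t)m_{\sup}$. Hence $m_{\sup}\le M$.

Let $m_{\inf}$ be the infimum of $m$, which is also finite. Since $v\le m^+$, we have $\int_{[0,v]}(m-x)\,dF\ge\min\{m,0\}$. Then \eqref{eq:m} and \eqref{eq:id} give
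\[
m_{\inf}\ge\ul y-M\sup(\lambda_t-\kappa_t)^++(1-\eta)\min\{m_{\inf},0\}.
\]
By Assumption~\ref{ass:viable}, this rules out $m_{\inf}<0$ and therefore yields $m_{\inf}\ge\ul m$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:margin}}

\begin{proof}
Fix a node. Let last period's sizes lie in $[\ul L,\bar L]$ and let $\ul h\le h\le1$, with $\ul L,\ul h>0$. These bounds can be chosen uniformly over nodes, and are universal after $T$.

\smallskip\noindent\textbf{1. Two deviations.}
Consider a firm with surplus $m$ and offer $v$. For every feasible $x>v$,
\begin{equation}\label{eq:up}
\eta\ul L\,F([v,x))\,(m-v)\le(h(x)-h(v))(m-v)\le x-v.
\end{equation}
The last inequality is immediate if $x>m$. If $x\le m$, it holds because moving to $x$ changes \eqref{eq:Phi} by at least $(h(x)-h(v))(m-v)-h(x)(x-v)$.

For feasible $x<v$, optimality gives
\[
h(x)(v-x)\le\kappa L\int_{(x,v]}(m-y)\,dF(y)+(h(v)-h(x))(m-v).
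\]
Writing $m-y=(m-v)+(v-y)$, we obtain
\begin{equation}\label{eq:down}
\ul h\,(v-x)\le\bar L\,F((x,v))\,(v-x)+2\bar L\,F([x,v])\,(m-v).
\end{equation}

\smallskip\noindent\textbf{2. Margins.}
Let $A=4\bar L/\ul h$, $\rho=\ul h/(2\bar L)$, and $A'=\max\{1,2(A+1)/(\eta\ul L\rho)\}$. Suppose that a firm offering $v$ has margin at most $s$, where $s>0$ and $e\le s\le\ul m/(A+1)$. Then $v\ge As$, so some feasible $x$ satisfies $As\le v-x\le(A+1)s$. By \eqref{eq:down}, $F((x,v))\ge\rho$. Hence a positive mass of firms make offers $v'\in(x,v)$ with $F([v',v))\ge\rho/2$. Apply \eqref{eq:up} to such a firm and the deviation to $v$. Its margin is at most $A's$, and $F([0,v'))\le F([0,v))-\rho/2$.

Set $n_0=\lfloor2/\rho\rfloor$ and $g=\ul m/[(A+1)(A')^{n_0}]$. If $e\le g$ and some margin were at most $g$, we could take this step $n_0+1$ times, with $s=g,A'g,\dots,(A')^{n_0}g$. The mass of lower offers would fall by more than one, which is impossible.

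\smallskip\noindent\textbf{3. The offer distribution.}
Suppose that $F([x,x'])>0$. All offers are at most $M-g$, so we may take $x'<M$. Choose a firm whose offer $v\in[x,x']$ satisfies $F([v,x'])\ge F([x,x'])/2$. Apply \eqref{eq:up} to the next grid point above $x'$ or, if $e=0$, to offers decreasing to $x'$. This gives $\eta\ul Lg\,F([x,x'])/2\le x'-x+e$.

If $e=0$, then $F$ is continuous, and \eqref{eq:down} gives $\ul h(v-x)\le3\bar LM(F(v)-F(x))$ for $0\le x<v$. By continuity this holds for every $v$ in the support. So the support is an interval starting at zero, and $F$ has a Lipschitz inverse on it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}

\begin{proof}
Let $Z$ be the set of triples $(p,L_0,\sigma)$ with $(p,L_0)$ in the support of the initial condition and $\sigma$ taking values in $[0,M]$. There are countably many nodes, so $Z$ is compact and metrizable in the product topology. Let $Z_n\subset Z$ be the closed subset whose plans take values in the grid of mesh $M/n$.

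\smallskip\noindent\textbf{1. Grid equilibria.}
The distributions $\nu$ on $Z_n$ that extend the initial condition form a convex, weakly compact set. Offers take finitely many values, so the indicators that define $F_t$ and $h_t$ are continuous on $Z_n$. By induction on $t$, $L_t$ is jointly continuous in the triple and in $\nu$. Sizes are uniformly bounded, so $J_0$ is jointly continuous as well. Map $\nu$ to the set of extensions of the initial condition that are concentrated on best responses to $\nu$. This correspondence has a closed graph and convex values, which are nonempty by measurable selection. The Kakutani--Fan--Glicksberg theorem gives a grid equilibrium $\nu_n$.

\smallskip\noindent\textbf{2. Convergence of payoffs.}
Pass to a subsequence with $\nu_n\to\nu$ weakly on $Z$, and mark objects generated by $\nu_n$ with a superscript $n$. By Lemma~\ref{lem:margin} and the portmanteau theorem, every $F_t$ generated by $\nu$ is atomless. Hence, at each node, $F^n_t$, $\theta^n_t$, and $R^n_t$ converge uniformly to the continuous functions $F_t$, $\theta_t$, and $R_t$, and $a^n_t\to a_t$. Unemployment does not depend on $n$.

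Suppose that $L^n_{t-1}\to L_{t-1}$ uniformly on $Z$ and that $L_{t-1}$ is continuous, as is true for $t=1$. The set $\{v_t<v\}$ has a $\nu$-null boundary, so $h^n_t(v)\to h_t(v)$ for each $v$. These functions are monotone and $h_t$ is continuous, so the convergence is uniform. Thus $L^n_t\to L_t$ uniformly, and $L_t$ is continuous. By induction and discounting, $J^n_0\to J_0$ uniformly on $Z$, and $J_0$ is continuous.

\smallskip\noindent\textbf{3. Optimality.}
Let $\hat J(p,L_0)$ be the maximum of $J_0$ over plans with values in $[0,M]$. It is continuous. By uniform continuity, rounding a plan to the grid changes $J_0$ by an amount that vanishes uniformly as $n\to\infty$. Therefore
\[
\int(\hat J-J_0)\,d\nu=\lim_n\int(\hat J-J_0)\,d\nu_n=0.
\]
Finally, replacing an offer above $M$ by $M$ leaves $\theta_t$, $h_t$, and $R_t$ unchanged and raises \eqref{eq:J}. So $\nu$ is an equilibrium.
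\end{proof}

\section{\S\ref{sec:sort} Proofs}

\subsection{Proof of Lemma~\ref{lem:mono}}

\begin{proof}
Consider plans $\sigma$ and $\tilde\sigma$ started from the same $(p,L)$ at the given node. Let $L_s$ be size under $\sigma$ and $\tilde m_s$ surplus under $\tilde\sigma$. Telescoping over the plans that follow $\sigma$ before date $s$ and $\tilde\sigma$ from $s$ on gives
\begin{multline}\label{eq:tele}
J_t(p,L,\tilde\sigma)-J_t(p,L,\sigma)\\
=\E_t\sum_{s>t}\beta^{s-t}\big[\Phi_s(L_{s-1},\tilde m_s;\tilde q_s)-\Phi_s(L_{s-1},\tilde m_s;q_s)\big].
\end{multline}
Let $\sigma^\vee$ and $\sigma^\wedge$ be the nodewise maximum and minimum of $\sigma^i$ and $\sigma^j$. Let $m^\vee=m(p^i,\sigma^\vee)$, and let $L^\wedge$ be size under $\sigma^\wedge$ starting from $L^j_t$. By \eqref{eq:gap}, $L^\wedge\le L^i$, strictly if $L^j_t<L^i_t$.

We claim that $m^\vee\ge m^j$, strictly if $p^i>p^j$. Let $\mathcal T$ be the monotone contraction on the right side of \eqref{eq:m} for $(p^i,\sigma^\vee)$, and let $\hat m=\max\{m^i,m^j\}$. Since $\hat m_s\ge V_s(q^\vee_s)$, the function $\theta_s(q)\hat m_s+R_s(q)$ is nondecreasing on $[0,q^\vee_s]$. Hence $m^i\le\mathcal T\hat m$ and $m^j+\omega(p^i-p^j)\le\mathcal T\hat m$. So $\hat m\le\mathcal T\hat m$, and iterating gives $\mathcal T\hat m\le m^\vee$. The claim follows.

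Set $D_s(L,m)=\Phi_s(L,m;q^j_s)-\Phi_s(L,m;q^i_s)$ at nodes where $q^j_s>q^i_s$, and $D_s=0$ elsewhere. Firm $i$ does not prefer $\sigma^\vee$ and firm $j$ does not prefer $\sigma^\wedge$. So \eqref{eq:tele} gives
\[
\E_t\sum_{s>t}\beta^{s-t}D_s(L^i_{s-1},m^\vee_s)\le0\le\E_t\sum_{s>t}\beta^{s-t}D_s(L^\wedge_{s-1},m^j_s).
\]
Where $q^j_s>q^i_s$, the function $D_s$ is strictly increasing in $m$, and $D_s(\cdot,m^j_s)$ is strictly increasing because $m^j_s>v^j_s$. The left summand would then strictly exceed the right one. Hence there is no such node.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pair}}

\begin{proof}
Label the firms so that $\pi\coloneqq p^i-p^j\ge0$. Write $\Delta_t=L^j_t-L^i_t$ and $d_t=q^j_t-q^i_t$. By \eqref{eq:gap},
\begin{equation}\label{eq:d}
|d_t|\le C(|\Delta_t|+|\Delta_{t-1}|)\qquad\text{for }t>T.
\end{equation}
If $\pi=0$, then either some $\Delta_t\ne0$ and Lemma~\ref{lem:mono} applies, or $d_t=0$ for all $t>T$. So let $\pi>0$, and define the event
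\[
B=\{\Delta_t>0\text{ for all }t,\text{ and }\Delta_t\not\to0\}.
\]
Outside $B$, the conclusion follows from Lemma~\ref{lem:mono} or \eqref{eq:d}. We show that, almost surely on $B$, $d_t\ge0$ eventually. All dates below exceed $T$.

\smallskip\noindent\textbf{1. Exchanging plans.}
Let $Y_t=\E_t\sum_{k\ge0}\beta^k\omega_{t+k}\Delta_{t+k}$, and define $\bar Y_t$ in the same way with $|\Delta|$ in place of $\Delta$. Neither firm gains by adopting the other's plan after $t$. Since $J_t$ is affine in each of $p$ and $L$,
\begin{align*}
J_t(p^i,L^i_t,\sigma^i)-J_t(p^j,L^j_t,\sigma^i)&=\pi X_t(L^i_t,\sigma^i)-\Delta_tm_t(p^j,\sigma^i),\\
J_t(p^j,L^j_t,\sigma^j)-J_t(p^i,L^i_t,\sigma^j)&=-\pi X_t(L^j_t,\sigma^j)+\Delta_tm_t(p^i,\sigma^j).
\end{align*}
The left sides have a nonnegative sum, so
\begin{equation}\label{eq:swap}
\pi Y_t\le\Delta_t\big[m_t(p^i,\sigma^j)-m_t(p^j,\sigma^i)\big].
\end{equation}
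By \eqref{eq:mlip} and \eqref{eq:d}, there is a universal $C_1$ such that
\begin{equation}\label{eq:swap2}
\pi Y_t\le C_1\Delta_t(\pi+\bar Y_t)\qquad\text{whenever }\Delta_t>0.
\end{equation}

\smallskip\noindent\textbf{2. Outbidding requires a small $Y_t$.}
Suppose that $\Delta_{t-1}>0$, $\Delta_t>0$, and $d_t<0$. Then $\Delta_t\le\Delta_{t-1}$ by \eqref{eq:gap}. Each firm prefers its own rank to the other's in \eqref{eq:Phi}. Adding the two inequalities gives
\[
\kappa_t\Delta_{t-1}\int_{q^j_t}^{q^i_t}(m^i_t-V_t)\le(m^i_t-m^j_t)\big[\kappa_tL^j_{t-1}|d_t|+h_t(q^i_t)-h_t(q^j_t)\big].
\]
The integral is at least $g|d_t|$, and the bracket lies in $(0,C|d_t|]$. So $m^i_t-m^j_t\ge c\Delta_t$. Then \eqref{eq:mlip} and \eqref{eq:swap} give $\pi Y_t\le\Delta_t(C\pi-c\Delta_t)\le C_2\pi^2$ for a universal $C_2$. That is, $Y_t\le C_2\pi$.

\smallskip\noindent\textbf{3. On $B$, $Y_t$ is eventually large.}
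Let $y=(C_2+1)\pi$, and choose $\bar\beta\in[1/2,1)$ with $(1-\bar\beta)C_1(C_2+3)\le\eta/2$. By Step 2, it suffices to show that $\liminf Y_t\ge y$ almost surely on $B$.

Let $Q_t=\Prob_t(B^c)$. This martingale converges almost surely to the indicator of $B^c$, by L\'evy's zero--one law. Since $\bar Y_t-Y_t\le CQ_t/(1-\beta)$, there is $\alpha\in(0,1)$ such that $Q_t\le\alpha$ implies both $\Delta_t>0$ and $\bar Y_t\le Y_t+\pi$. Fix $t$, and let $\tau$ be the first $s\ge t$ at which $Y_s>y$ or $Q_s>\alpha$. For $t\le s<\tau$, \eqref{eq:swap2} gives
\[
(1-\beta)Y_s\le(1-\beta)C_1(C_2+3)\Delta_s\le\omega_s\Delta_s/2.
\]
Because $\beta\E_sY_{s+1}=Y_s-\omega_s\Delta_s$, it follows that $\E_sY_{s+1}\le Y_s-\eta\Delta_s/2$.

Thus $Y$ stopped at $\tau$ is a bounded supermartingale, and $\E_t\sum_{t\le s<\tau}\Delta_s<\infty$. On $\{\tau=\infty\}$ we would almost surely have $\Delta_s\to0$, hence $Q_s\to1$, contradicting $Q_s\le\alpha$. So $\tau$ is almost surely finite. Optional stopping for $Q$ gives $\Prob_t(Q_\tau>\alpha)\le Q_t/\alpha$, and optional stopping for $Y$ then gives
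\[
Y_t\ge\E_tY_\tau\ge y-(y+\sup|Y|)\,Q_t/\alpha.
\]
Almost surely on $B$, the right side tends to $y$.
\end{proof}

\subsection{A Supporting Lemma}

\begin{lemma}\label{lem:chain}
Let $\beta\ge1/2$ and $\varepsilon>0$. Consider firms $0,1,\dots,n$ whose ranks converge almost surely to $z^0,\dots,z^n$, with $p^k\le p^0$ for all $k$. Suppose that, with positive probability, $\varepsilon<z^k-z^{k-1}<3\varepsilon$ for $k=1,\dots,n$. Then, for a universal $K$,
\begin{equation}\label{eq:chain}
\sum_{k=1}^n\beta^{k-1}(p^0-p^k)\le K\varepsilon(1-\beta^n).
\end{equation}
\end{lemma}

\begin{proof}
Let $E_t^\circ$ be the event that
\[
\varepsilon\le q^k_s-q^{k-1}_s\le3\varepsilon\quad\text{and}\quad|L^k_s-L^{k-1}_s|\le C\varepsilon\qquad\text{for all }s\ge t\text{ and all }k.
\]
By \eqref{eq:gap}, for a suitable universal $C$, these events increase to an event of positive probability. By L\'evy's law, there are nodes at dates $t>T$ where $\Prob_t(E^\circ_t)$ is arbitrarily close to one. Fix such a node. Below, $o(1)$ denotes terms that vanish as $\Prob_t(E^\circ_t)\to1$, with $\beta$, $n$, and $\varepsilon$ fixed.

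Let firm $0$ take firm $k$'s rank at date $t+k$, for $k=1,\dots,n$, and follow $\sigma^n$ afterwards. Call its size $\tilde L$. Telescoping over the plans that stop climbing at firm $k$, its gain is $\sum_{k=1}^n\beta^{k-1}\E_tG_k$, where
\[
G_k=J_s(p^0,\tilde L_s,\sigma^k)-J_s(p^0,\tilde L_s,\sigma^{k-1}),\qquad s=t+k-1.
\]
The same difference evaluated at $(p^k,L^k_s)$ is nonnegative, because firm $k$ is optimizing. Changing first $p$ and then $L$ therefore gives
\begin{align*}
G_k\ge{}&(p^0-p^k)\big[X_s(\tilde L_s,\sigma^k)-X_s(\tilde L_s,\sigma^{k-1})\big]\\
&-|\tilde L_s-L^k_s|\,\big|m_s(p^k,\sigma^k)-m_s(p^k,\sigma^{k-1})\big|.
\end{align*}
On $E^\circ_t$, starting from a common size at $s$, plan $\sigma^k$ yields at least $c\varepsilon$ more workers than $\sigma^{k-1}$ at every later date, by \eqref{eq:gap}. So the bracket has date-$t$ expectation at least $c\varepsilon/(1-\beta)-o(1)$.

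Next let $r_k=|\tilde L_{t+k-1}-L^k_{t+k-1}|$. On $E^\circ_t$ we have $r_1\le C\varepsilon$. The deviator shares firm $k$'s rank at $t+k$, so also $r_{k+1}\le(1-\eta)r_k+C\varepsilon$. Hence $r_k\le C\varepsilon$ uniformly in $k$. By \eqref{eq:mlip} and iterated expectations, the subtracted term has date-$t$ expectation at most $C\varepsilon^2+o(1)$. The deviation is unprofitable, so
\[
0\ge\sum_{k=1}^n\beta^{k-1}\Big[\frac{c\varepsilon(p^0-p^k)}{1-\beta}-C\varepsilon^2\Big]-o(1).
\]
Letting the error vanish yields \eqref{eq:chain}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sort}}

\begin{proof}
(a) Along any history, the pairs with $|q^j_t-q^i_t|\le\varepsilon$ have mass at most $2\varepsilon$ at each date. So the pairs that ever tie form a null set, and by Fatou's lemma so do those with $q^j_t-q^i_t\to0$. By Lemma~\ref{lem:pair} and Fubini's theorem, almost surely, $\one\{q^j_t<q^i_t\}$ is eventually constant for almost every pair. Hence $q^i_t=\int\one\{q^j_t<q^i_t\}\,dj$ converges for almost every $i$. A limit of uniform variables is uniform.

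(b) By Lemma~\ref{lem:chain} and Fubini's theorem, almost every history has the following property. For all $n$ and all rational $\varepsilon>0$, \eqref{eq:chain} holds for almost every tuple of firms with $p^k\le p^0$ and $\varepsilon<z^k-z^{k-1}<3\varepsilon$ for $k=1,\dots,n$. Fix such a history.

Taking $n=1$ shows that, for almost every pair, $z^i<z^j$ implies $p^i+Kz^i\le p^j+Kz^j$. Since $z$ is uniform, $p^i+Kz^i$ is, for almost every $i$, the $z^i$-quantile of its own distribution. So $p^i=P(z^i)$ for a function $P$ such that $P(z)+Kz$ is nondecreasing. In particular, $P$ is differentiable almost everywhere, and $P(z')-P(z)\ge\int_z^{z'}P'$ for $z<z'$.

For almost every choice of firm $0$, $P$ is differentiable at $z^0\in(0,1)$ and the property above holds for almost every choice of the other firms. Suppose that $P'(z^0)=-S<0$. Fix $n$, take a small rational $\varepsilon$, and consider firms with
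\[
z^0+2k\varepsilon<z^k<z^0+(2k+1)\varepsilon,\qquad k=1,\dots,n.
\]
These tuples have positive mass and the required spacing. For small $\varepsilon$ they satisfy $p^0-p^k\ge Sk\varepsilon$. So \eqref{eq:chain} gives $S\sum_{k=1}^nk\beta^{k-1}\le K$. Letting $n\to\infty$ yields $S\le K(1-\beta)^2$. Thus $P'\ge-K(1-\beta)^2$ almost everywhere, which proves (b).

(c) Let $\zeta=K(1-\beta)^2$. By (b), $P\le P(z)+\zeta$ on $(0,z)$ and $P\ge P(z)-\zeta$ on $(z,1)$. Since $P$ has distribution $\Gamma$, we have $|P(z)-\Gamma^{-1}(z)|\le\zeta$ at every continuity point of $\Gamma^{-1}$.
\end{proof}

\section{\S\ref{sec:stable} Proofs}\label{app:stable}

\subsection{Gross Values}

Given a bounded solution of \eqref{eq:star}, let $U^*$ be the associated value of unemployment, and set $W^*=U^*+V^*$ and $\mu^*=U^*+m^*$. Then \eqref{eq:star} is equivalent to
\begin{align}
U^*_t&=b_t+\beta\E_t\Big[(1-\lambda_{t+1})U^*_{t+1}+\lambda_{t+1}\int_0^1W^*_{t+1}\Big],\label{eq:gU}\\
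\mu^*_t(q)&=\omega_t\Gamma^{-1}(q)+\beta\E_t\Big[\delta_{t+1}U^*_{t+1}+\theta_{t+1}(q)\mu^*_{t+1}(q)+\kappa_{t+1}\int_q^1W^*_{t+1}\Big],\label{eq:gmu}\\
W^*_t(q)&=\frac{H_t(0)^2U^*_t+\int_0^q\mu^*_t\,d(H_t^2)}{H_t(q)^2}.\label{eq:gW}
\end{align}
Both brackets and the fraction are weighted averages. After substituting for $W^*$, the system is a contraction of modulus $\beta$ in the supremum norm. So it has a unique bounded solution.

\subsection{Proof of Lemma~\ref{lem:merge}}

\begin{proof}
Bounds in this proof may depend on $\beta$ and $\ell_0$. Since $\theta_t\le1-\eta$, the functions $\ell_t$ and $H_t$ are uniformly bounded and uniformly Lipschitz, and $H_t$ is bounded away from zero. In Steps 1 and 2, fix a history on which the hypothesis holds.

\smallskip\noindent\textbf{1. Sizes.}
Let $n_t(q)=\int L^i_t\one\{q^i_t\le q\}\,di$, $N_t(q)=\int_0^q\ell_t$, and $u^*_t=1-N_t(1)$. The firms ranked below $q$ lose workers through separations and offers from above $q$, and gain workers only from unemployment. Hence
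\begin{align*}
n_t(q)&=\theta_t(q)\int L^i_{t-1}\one\{q^i_t\le q\}\,di+\lambda_tu_{t-1}q,\\
N_t(q)&=\theta_t(q)N_{t-1}(q)+\lambda_tu^*_{t-1}q.
\end{align*}
Since $|1-\delta_t-\lambda_t|\le1-2\eta$, we have $u_t-u^*_t\to0$. For any $\varepsilon>0$, the mass of firms that cross rank $q$ at date $t$ is at most $2\varepsilon$ plus the mass with $|q^i_t-q^i_{t-1}|>\varepsilon$. So the integral above equals $n_{t-1}(q)+o(1)$, uniformly in $q$. As $\theta_t\le1-\eta$, we get $n_t-N_t\to0$ and $h_t-H_t\to0$, uniformly in $q$. Comparing the recursions for $L^i_t$ and $\ell_t(z^i)$ now gives $L^i_t-\ell_t(z^i)\to0$.

\smallskip\noindent\textbf{2. The first-order condition.}
The functions $h_t$ and $V_t$ are Lipschitz, and ranks are uniform. So almost every firm is at an interior point of differentiability of \eqref{eq:Phi}, where
\[
h_t(q^i_t)V'_t(q^i_t)=\big(\kappa_tL^i_{t-1}+h'_t(q^i_t)\big)\big(m^i_t-V_t(q^i_t)\big).
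\]
We have $H'_t=\kappa_t\ell_{t-1}$, so Step 1 gives $\int|\kappa_tL^i_{t-1}-H'_t(q^i_t)|\,di\to0$. Since $h'_t(q^i_t)$ is the cross-sectional conditional mean of $\kappa_tL^i_{t-1}$ given $q^i_t$, Jensen's inequality gives $\int|h'_t(q^i_t)-H'_t(q^i_t)|\,di\to0$. The derivatives $V'_t$ are uniformly bounded. Therefore
\[
\int\big|(H_t^2V_t)'(q^i_t)-m^i_t\,(H_t^2)'(q^i_t)\big|\,di\to0.
\]
Set $W_t=U_t+V_t$ and $\mu^i_t=U_t+m^i_t$. Integrating, and using $V_t(0)=0$, we obtain, uniformly in $q$,
\begin{equation}\label{eq:approx}
H_t(q)^2W_t(q)=H_t(0)^2U_t+\int\mu^i_t\,(H_t^2)'(q^i_t)\,\one\{q^i_t\le q\}\,di+o(1).
\end{equation}

\smallskip\noindent\textbf{3. Values.}
Let $x$ be the essential supremum, over firms and histories, of
\[
\limsup_{t\to\infty}\max\Big\{|U_t-U^*_t|,\ |\mu^i_t-\mu^*_t(q^i_t)|,\ \sup_q|W_t(q)-W^*_t(q)|\Big\}.
\]
It is finite. We use dominated convergence for conditional expectations \citep{BD} in the following form: if $\chi_t$ is uniformly bounded and $\limsup\chi_t\le x$ almost surely, then $\limsup\E_t\chi_t\le x$ almost surely.

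The pair $(U,W)$ satisfies \eqref{eq:gU}, so $\limsup|U_t-U^*_t|\le\beta x$. Next, $(U,W,\mu^i)$ satisfies \eqref{eq:gmu}, with $p^i$ in place of $\Gamma^{-1}(q)$ and $q^i_{t+1}$ in place of $q$. From \eqref{eq:gmu}, $|\mu^*_t(q)-\mu^*_t(q')|$ is at most a fixed multiple of $|\Gamma^{-1}(q)-\Gamma^{-1}(q')|+|q-q'|$. For almost every firm and history, $\Gamma^{-1}$ is continuous at $z^i$. So, in \eqref{eq:gmu} evaluated at $q^i_t$, we may replace $\Gamma^{-1}(q^i_t)$ by $p^i$, and $q^i_t$ by $q^i_{t+1}$ inside the bracket, with bounded errors that vanish almost surely. Hence $\limsup|\mu^i_t-\mu^*_t(q^i_t)|\le\beta x$.

Finally, \eqref{eq:gW}, \eqref{eq:approx}, and bounded convergence give $\limsup\sup_q|W_t-W^*_t|\le\beta x$. Thus $x\le\beta x$, so $x=0$ and $V_t-V^*_t\to0$ uniformly. Since the $V_t$ are uniformly Lipschitz, $v^i_t-V^*_t(z^i)\to0$.
\end{proof}

\section{\S\ref{sec:mis} Proofs}

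\subsection{Proof of Theorem~\ref{thm:mis}}

\begin{proof}
From \eqref{eq:ss}, $H(0)=\lambda u$, $H'=\kappa\ell$, $\ell=\theta\ell+H$, and $\int_0^1\ell=1-u$. So these are the hires and sizes generated by constant ranks. Also, $\ell'=2\kappa\ell/(1-\theta)\in[c,C]$ and $H(0)/H(1)\ge\eta$. Let $D(q)=1-\beta\theta(q)\in[\delta,1]$ and $g=\eta^2\ul m/2$. Take $k_0\le\eta^2g$, so that $\omega\zeta\le\beta\kappa g$.

\smallskip\noindent\textbf{1. Wages and offers.}
For $\ul w\le\omega\ul p-\ul m$, define
\[
w(q)=\frac{H(0)^2\ul w+\int_0^q\omega P\,d(H^2)}{H(q)^2},\qquad
V(q)=\int_0^q\frac{w'}{D},\qquad m=V+\frac{\omega P-w}{D}.
\]
The first expression is the wage formula of \citet{BM}, with $P$ in place of $\Gamma^{-1}$. Since $P(q)\ge P(y)-\zeta$ for $y\le q$, we have $\omega P-w\ge\eta^2\ul m-\omega\zeta\ge g$. Also $Hw'=2H'(\omega P-w)$ almost everywhere. Hence $w$ and $V$ are Lipschitz and strictly increasing, and
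\begin{equation}\label{eq:ssfoc}
m-V\ge g,\qquad HV'=2\kappa\ell\,(m-V)\quad\text{almost everywhere}.
\end{equation}
The function $P$ has bounded variation. Differentiating in the sense of measures gives $D\,dm=\omega\,dP+\beta\kappa(m-V)\,dq\ge0$. So $m$ is nondecreasing.

We choose $\ul w$ to be a zero of the continuous function $\varphi(\ul w)=\ul w-b-\beta(\lambda-\kappa)\int_0^1V$. At $\ul w=\omega\ul p-\ul m=b+M(\lambda-\kappa)^+$, we have $V\le(\omega\bar p-b)/\delta=M$, so $\varphi\ge0$. On the other hand, $\beta\kappa(1-q)\le D(q)$ implies $\beta\kappa\int_0^1V\le\omega\bar p-\ul w$. Thus
\[
\varphi(\ul w)\le\ul w-b+(1-\lambda/\kappa)^+(\omega\bar p-\ul w),
\]
which tends to $-\infty$ as $\ul w\to-\infty$. So a zero exists.

The function $DV-w-\beta\kappa\int_q^1V$ has zero derivative. By the choice of $\ul w$, its value at $q=0$ is $-a$, where $a=b+\beta\lambda\int_0^1V$. So $w(q)$ is the wage that delivers $V(q)$, and
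\begin{equation}\label{eq:ssm}
m(q)=\omega P(q)-a+\beta\Big[\theta(q)m(q)+\kappa\int_q^1V\Big].
\end{equation}
It remains to show that firm $z$ prefers the constant rank $z$ to every other sequence of ranks.

\smallskip\noindent\textbf{2. The cost of changing size.}
Let $f(L,q)=\theta(q)L+H(q)$. This function is increasing in both arguments and $f(\ell(q),q)=\ell(q)$, so a deviator's size stays in $[\ell(0),\ell(1)]$. Write $y(L)=\ell^{-1}(L)$, and define
\[
S(L)=\int_{\ell(0)}^Lm(y(x))\,dx,\qquad
G(L,q)=\kappa L\int_q^1V-H(q)V(q)+S(f(L,q)).
\]
By \eqref{eq:ssfoc}, for almost every $q$,
\[
\frac{\partial G}{\partial q}=\kappa(L-\ell(q))\big(m(q)-V(q)\big)+\kappa(L+\ell(q))\big[m(y(f(L,q)))-m(q)\big].
\]
Since $m$ is nondecreasing and $f(L,q)-\ell(q)=\theta(q)(L-\ell(q))$, both terms have the weak sign of $y(L)-q$. The first has magnitude at least $c|y(L)-q|$. Let $\hat G(L)=G(L,y(L))$. Integrating, and using $|f(L,q)-L|\le C|q-y(L)|$, gives
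\begin{equation}\label{eq:loss}
G(L,q)\le\hat G(L)-c\,(f(L,q)-L)^2.
\end{equation}
Moreover, \eqref{eq:ssfoc} and $2\kappa Ly'(L)=1-\theta(y)$ give $\hat G'(L)=\kappa\int_y^1V+\theta(y)m(y)$ almost everywhere, where $y=y(L)$.

\smallskip\noindent\textbf{3. No deviation pays.}
Let $L_0=\ell(z)$ and $\Psi(L)=(\omega P(z)-a)L-S(L)+\beta\hat G(L)$. By \eqref{eq:ssm}, $\Psi'(L)=\omega[P(z)-P(y(L))]$. The hypothesis on $P$ then gives $\Psi(L)-\Psi(L_0)\le C\zeta(L-L_0)^2$, on both sides of $L_0$. For any sequence of ranks, \eqref{eq:J} and \eqref{eq:loss} give
\begin{align*}
J_0&=\sum_{t\ge0}\beta^t(\omega P(z)-a)L_t+\sum_{t\ge1}\beta^t\big[G(L_{t-1},q_t)-S(L_t)\big]\\
&\le S(L_0)+\sum_{t\ge0}\beta^t\Psi(L_t)-c\sum_{t\ge1}\beta^t(L_t-L_{t-1})^2,
\end{align*}
with equality for the constant rank $z$.

Let $x_t=L_t-L_0$ and $\|x\|^2=\sum_{t\ge1}\beta^tx_t^2$. Because $x_0=0$, the lagged sequence has norm $\sqrt\beta\,\|x\|$. By the triangle inequality, the sequence $L_t-L_{t-1}$ has norm at least $(1-\sqrt\beta)\|x\|\ge(1-\beta)\|x\|/2$. The gain from deviating is therefore at most
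\[
\big[C\zeta-c(1-\beta)^2/4\big]\,\|x\|^2,
\]
which is nonpositive for a small enough universal $k_0$.
\end{proof}

\end{document}
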